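\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[The Allen-Cahn equation and singular minimal cones]{Global minimizers of the Allen-Cahn equation and minimal cones with non-isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct entire solutions of $\Delta u+u-u^3=0$ whose zero set is asymptotic to a given area minimizing cone. The cone is assumed to satisfy a quantitative form of strict minimality, but no structure is required of its singular set. Under an integrability condition on its first Jacobi eigenfunction, we obtain a one parameter family of global minimizers. This yields stable solutions whose blow-down is not a cylinder over a cone with an isolated singularity.
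\end{abstract}

\maketitle

\section{Introduction and statement of main results}

We consider bounded solutions in $\R^{n+1}$ of the Allen-Cahn equation
\begin{equation}\label{ac}
\cS(u):=\Delta u+u-u^3=0 ,
\end{equation}
which are the critical points of
\[
\mathcal E(u;\Omega):=\int_\Omega\Big(\frac12|\nabla u|^2+\frac14(1-u^2)^2\Big)dx .
\]
A solution is a \emph{global minimizer} if no compactly supported perturbation lowers its energy. Global minimizers are stable. The one dimensional example is $g(t):=\tanh(t/\sqrt2)$, whose energy is $c_*:=\int_\R (g')^2$.

When $n+1\le7$, global minimizers are one dimensional by a theorem of Savin \cite{Sav}. The same conclusion for stable solutions appears in the recent preprints \cite{CF,LL} for $\R^3$, and \cite{OAI} up to $\R^7$. In higher dimensions, a nonconstant global minimizer blows down to an area minimizing cone, and one would like to know which cones occur.

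Call a cone \emph{regular} if it is smooth away from its vertex. Pacard and Wei \cite{PW} found solutions asymptotic to any nonflat regular minimizing cone, and stable solutions asymptotic to Simons' cone in $\R^{2m}$, $2m\ge8$. Liu, Wang and Wei \cite{LWW} used these as barriers to obtain global minimizers asymptotic to the minimizing Lawson cones. Lee and Sarnataro \cite{LS} have shown that the saddle solution is one of these minimizers. The monotone solutions of del Pino, Kowalczyk and Wei \cite{dKW} blow down to the product of Simons' cone with a line.

In all these results the limit is a regular cone, or a cylinder over one. Minimizing cones of other types have now been found by Riedler \cite{Rie} and Cui \cite{Cui}, and we know of no solution of (\ref{ac}) asymptotic to such a cone. Our purpose is to construct solutions without any assumption on the structure of the singular set.

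Throughout, $E\subset\R^{n+1}$ is an open cone which minimizes perimeter and $C=\partial E$ is not a hyperplane, so that $n\ge7$. We write $z$ for the signed distance to $C$, positive in $E$, and $d:=|z|$. The second fundamental form of $C$ is $A$, and its \emph{regularity scale} is
\[
\rho(x):=\sup\{r:\ C\cap B_r(x)\text{ is smooth (or empty) and }|A|\le1/r\text{ on it}\}.
\]
This function is $1$-Lipschitz, vanishes exactly on the singular set, and satisfies $d\le\rho\le|x|$.

\begin{definition}\label{de:as}
Let $\beta<0$. A bounded solution $u$ of (\ref{ac}) is \emph{asymptotic to $C$ at rate $\beta$} if
\begin{equation}\label{rate}
d(x)^2\rho(x)^{n-2}\le c\,|x|^{n-2+2\beta}\qquad\text{whenever }u(x)=0,\ |x|\ge1,
\end{equation}
and if, as $R\to\infty$, we have $u(Rx)\to\sgn z(x)$ for $x\notin C$ and $R^{-n}\mathcal E(u;B_R)\to c_*\mathcal H^n(C\cap B_1)$.
\end{definition}

In particular $C$ is the only blow-down of $u$, and it has multiplicity one. In each region $\{\rho\ge\eta|x|\}$, the distance from the zero set to $C$ is $O(|x|^\beta)$.

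We begin with a concrete case. Let $\mathbb O=\R^8$ be the octonions and
\[
C_k:=\{(x_1,\dots,x_k)\in\mathbb O^k:\ \operatorname{Re}\big(\cdots((x_1x_2)x_3)\cdots x_k\big)=0\}.
\]
The cone $C_2$ is Simons' cone in $\R^{16}$. The singular set of $C_k$ is the union of the subspaces $\{x_i=x_j=0\}$, $i\ne j$. Hence $C_k$ is not a cylinder over a regular cone when $k\ge3$.

\begin{theorem}\label{main1}
Let $\beta\in(-1,0)$. For $k=3,4,5$, there is a one parameter family of global minimizers of (\ref{ac}) in $\R^{8k}$ which are asymptotic to $C_k$ at rate $\beta$. For every $k\ge3$, there is a solution asymptotic to $C_k$ at rate $\beta$.
\end{theorem}

This follows from two general results, which rest on the following notion. We denote the perimeter by $P$.

\begin{definition}
The cone $C$ is \emph{coercive} if there is $\kappa>0$ such that
\begin{equation}\label{H}
X(F):=P(F;B_R)-P(E;B_R)\ge\kappa\int_{F\triangle E}\frac d{\rho^2}\,dx
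\end{equation}
for all $R>0$ and all sets $F$ with $F\triangle E\Subset B_R$.
\end{definition}

For a regular cone, $\rho$ is comparable to $|x|$. In that case Niu \cite{Niu} proved that (\ref{H}) holds if and only if the cone is strictly stable and strictly minimizing in the sense of \cite{CHS,HS}. For Lawson cones the inequality goes back to De Philippis and Maggi \cite{DM}.

Let $\Lambda$ be the regular part of $C\cap S^n$. As explained in Section~\ref{se:jac}, a coercive cone has a lowest homogeneous Jacobi field $|x|^{\gamma_0}\varphi_0$, where $\varphi_0>0$ is the first eigenfunction on $\Lambda$.

\begin{theorem}\label{main2}
Assume that $C$ is coercive and that
\begin{equation}\label{Lp}
\varphi_0/\rho\in L^p(\Lambda)\qquad\text{for some }p>1-\gamma_0 .
\end{equation}
Then, for every $\beta\in(-1,0)$, there are pairwise distinct global minimizers $u_a$, $a\in\R$, which are asymptotic to $C$ at rate $\beta$.
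\end{theorem}

Condition (\ref{Lp}) is automatic for regular cones. Thus Theorem~\ref{main2} contains the existence of nontrivial stable solutions in \cite[Theorem 1.1]{PW}, and of global minimizers in \cite{LWW}. If minimality is not required, (\ref{Lp}) can be dropped.

\begin{theorem}\label{main3}
Assume that $C$ is coercive. Then, for every $\beta\in(-1,0)$, there is a solution of (\ref{ac}) which is asymptotic to $C$ at rate $\beta$.
\end{theorem}

\begin{remark}
One would like to know whether \emph{every} minimizing cone is the blow-down of a global minimizer. We do not settle this. We do not claim that the solutions of Theorem~\ref{main3} are stable. Also, for regular cones, \cite[Theorem 1.2]{PW} requires no strictness and so is not contained in Theorem~\ref{main3}.
\end{remark}

\section{Plan of the paper}

The construction in \cite{PW} perturbs a smooth minimal hypersurface. We do not attempt to describe the solution near the singular set, and instead trap it between barriers.

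Sections \ref{se:geo} and \ref{se:jac} concern the cone and its Jacobi operator. In Section~\ref{se:pmc} we use (\ref{H}) to surround $E$ by sets of prescribed mean curvature, and in Section~\ref{se:bar} we turn these into barriers for (\ref{ac}). Section~\ref{se:lin} contains a linearization result. Theorems \ref{main3}, \ref{main2} and \ref{main1} are proved, in this order, in the last three sections.

Several ideas are borrowed. Barriers built from signed distance functions are classical \cite{ESS}. Mean convex approximations of singular cones appear in \cite{Wang}, and non-concentration estimates at a singular set in \cite{Sim}. Sliding a family of barriers to control minimizers is the strategy of \cite{LWW}. The last section uses the subcalibration method of \cite{BDG,DM}, as do \cite{Rie,Cui}, and we claim no novelty for the cones $C_k$ themselves.

\section{The geometry of minimizing cones}\label{se:geo}

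From now on $C$ is coercive. We replace $\rho$ by a function which is homogeneous of degree one, is smooth away from the singular set, lies between $\rho$ and $2\rho$, and satisfies $|\nabla^j\rho|\le c_j\rho^{1-j}$. We write
\[
f=O_*(w)\quad\text{if}\quad|\nabla^jf|\le c_j\,w\,\rho^{-j}\ \text{ for all }j\ge0 .
\]
The symbols $\lesssim$ and $\approx$ denote inequalities up to constants. We fix an even cutoff function $\chi$, nonincreasing on $\R_+$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$.

The regular part $C_*$ of a minimizing boundary is connected \cite{BG}, and so $\Lambda$ is connected. By the regularity theory \cite{Mag}, there is $\theta>0$ with the following properties. In each ball $B_{100\theta\rho(x)}(x)$, the function $\rho$ varies by at most a factor $2$, and $C$ is empty or a single graph with small gradient and $A=O_*(1/\rho)$. On $\{d<100\theta\rho\}$ we have Fermi coordinates $(y,z)$, with $y\in C_*$.

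We cover the complement of the singular set by balls $B_i$ of center $x_i$ and radius $\theta\rho_i$, where $\rho_i:=\rho(x_i)$, such that the balls $4B_i$ have bounded overlap.

Mean curvatures are computed for the outer normal, and are positive for balls. The \emph{graph of $h$} is the set $\{z=-h(y)\}$. Its mean curvature is $H(h)=-Jh+\cdots$, where $J:=\Delta_C+|A|^2$.

We need three further facts. First, Cheeger and Naber \cite{CN} proved that the $t$-neighborhood of $\{y\in C:\rho(y)<t\}$ has volume $O(t^q)$ in $B_1$ for all $q<8$. Hence
\begin{equation}\label{CN}
\int_{B_1}\rho^{-q}\,dx<\infty\qquad\text{for }q<8 .
\end{equation}

Second, for $q>0$,
\begin{equation}\label{equiv}
\rho^{-q}\in L^1(C\cap B_1)\quad\Longleftrightarrow\quad\rho^{-q-1}\in L^1(B_1).
\end{equation}
One implication follows from Fermi coordinates. The other follows from the bound $|B_1\cap\{\rho<t\}|\lesssim t\,\mathcal H^n(C\cap B_2\cap\{\rho<ct\})$, which is a consequence of the lower density estimate and a covering argument.

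Third,
\begin{equation}\label{Alow}
\sup_{C\cap B_{\theta\rho(y)}(y)}|A|\gtrsim1/\rho(y)\qquad\text{for }y\in C_* .
\end{equation}
Otherwise, rescalings of $C$ with regularity scale $1$ at the origin would converge to an entire minimizing boundary containing a flat open piece. By analyticity and connectedness the limit is a hyperplane. The convergence is then smooth, which contradicts the normalization.

\section{The study of the Jacobi operator}\label{se:jac}

The second variation of (\ref{H}) reads
\begin{equation}\label{Q}
Q(\phi):=\int_C|\nabla\phi|^2-|A|^2\phi^2\ \ge\ \kappa\int_C\frac{\phi^2}{\rho^2}\qquad\text{for }\phi\in C_c^\infty(C_*).
\end{equation}
Let $\mathcal H$ be the space of functions on $\Lambda$ for which $\int_\Lambda|\nabla\phi|^2+\phi^2\rho^{-2}$ is finite. Cutting off where $\rho$ is small shows that $C^\infty_c(\Lambda)$ is dense in $\mathcal H$, and that $\mathcal H$ embeds compactly in $L^2(\Lambda)$.

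Apply (\ref{Q}) to products of a function on $\Lambda$ and almost extremal functions for the radial Hardy inequality. Since $|A|\le2/\rho$, this shows that the form
\[
\int_\Lambda|\nabla\phi|^2-|A|^2\phi^2+\big(\tfrac{n-2}2\big)^2\phi^2
\]
dominates $\kappa\int_\Lambda\phi^2\rho^{-2}$ and is equivalent to $\|\phi\|_{\mathcal H}^2$. Therefore $-(\Delta_\Lambda+|A|^2)$ has an orthonormal basis of eigenfunctions $\varphi_j\in\mathcal H$, with $\varphi_0>0$ and eigenvalues $-(\frac{n-2}2)^2<\mu_0\le\mu_1\le\cdots\to\infty$. We extend the $\varphi_j$ as functions of degree $0$, and set
\[
\gamma_j:=\tfrac{2-n}2+\sqrt{\big(\tfrac{n-2}2\big)^2+\mu_j},\qquad \nu(\beta):=\beta+\tfrac{n-2}2 .
\]
Hardy's inequality gives
\begin{equation}\label{Q0}
Q(\phi)\ge\nu(\gamma_0)^2\int_C\phi^2|x|^{-2}.
\end{equation}

For $\beta>\frac{2-n}2$, let $\cX_\beta$ be the space of functions $h$ on $C_*$ such that
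\[
\int_{C\cap B_r}h^2\rho^{-2}\lesssim r^{2\nu(\beta)}\qquad\text{for }r\ge1 .
\]
Let $\cX^0_\beta$ be the subspace on which this holds for all $r>0$.

\begin{lemma}\label{le:liou}
Let $w\in\cX_\beta$ be nonnegative and locally Lipschitz, with $Jw\ge bw$ weakly on $C_*$, where $|b|\lesssim\rho^{-2}$. Assume that, for some $K>\nu(\beta)^2$,
\[
Q(\phi)+\int_Cb\,\phi^2\ge K\int_C\frac{\phi^2}{1+|x|^2}
\]
for all Lipschitz $\phi$ with compact support in $C_*$ which vanish on $\{w=0\}$. Then $w=0$.
\end{lemma}

\begin{proof}
For $\psi$ with compact support, testing with $\psi^2w$ gives $Q(\psi w)+\int b\psi^2w^2\le\int w^2|\nabla\psi|^2$. Let $\psi=(1+|x|^2)^{-s/2}$ with $\nu(\beta)<s<\sqrt K$. Since $\int\psi^2w^2\rho^{-2}<\infty$, cutoffs near the singular set and near infinity produce errors which tend to $0$. We get $(K-s^2)\int\psi^2w^2/(1+|x|^2)\le0$.
\end{proof}

Together with (\ref{Q}), this gives a \emph{comparison principle}: if $\eta$ is small, a nonnegative $w\in\cX_0$ with $Jw\ge0$ which vanishes on $\{\rho\ge\eta|x|\}$ vanishes identically.

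Simons' inequality \cite{Simons} says that $J|A|\ge0$, and $|A|\in\cX_{-1}$ by (\ref{CN}) and (\ref{equiv}). Since $A\not\equiv0$, the lemma and (\ref{Q0}) give $\gamma_0\le-1$.

\begin{lemma}\label{le:G}
Let $\beta>\frac{2-n}2$ be different from all the $\gamma_j$.
\begin{itemize}
\item[(i)] The kernel of $J$ in $\cX_\beta$ is the finite dimensional space $\mathcal N$ spanned by the functions $|x|^{\gamma_j}\varphi_j$ with $\gamma_j<\beta$. Its kernel in $\cX^0_\beta$ is trivial.
\item[(ii)] If $\rho^2f\in\cX^0_\beta$, the equation $Jh=f$ has a unique solution $h=\cG_\beta f$ in $\cX^0_\beta$, whose norm is bounded by a constant times that of $\rho^2f$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $h\in\cX_\beta$ satisfy $Jh=0$. Interior estimates on the balls $B_i$ show that $\nabla h\in L^2(C\cap B_r)$ for all $r$. By density we may test the equation with $a(|x|)\varphi_j$. The coefficient of $h$ on $\varphi_j$ is therefore a combination of $r^{\gamma_j}$ and $r^{2-n-\gamma_j}$. The second is excluded because $h/|x|$ is square integrable near the vertex, and (i) follows.

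For (ii), put $s=\log|x|$, $h=|x|^\beta\sum v_j(s)\varphi_j$ and $f=|x|^{\beta-2}\tilde f$. The equation becomes
\[
(\partial_s+\beta-\gamma_j)(\partial_s+\beta+n-2+\gamma_j)v_j=\tilde f_j .
\]
The operator on the left has a fundamental solution $k_j$ with $\int e^{c|s|}|k_j|\,ds\lesssim(1+|\mu_j|)^{-1}$, where $c>0$ does not depend on $j$. Let $v_j=k_j*\tilde f_j$. Since $\sum(1+|\mu_j|)^{-1}\tilde f_j^2\lesssim\|\rho\tilde f\|^2_{L^2(\Lambda)}$, Young's inequality gives, for every $s_0$,
\[
\int e^{-2c|s-s_0|}\Big\|\sum v_j\varphi_j\Big\|_{\mathcal H}^2ds\lesssim\int e^{-2c|s-s_0|}\|\rho\tilde f\|^2_{L^2(\Lambda)}\,ds .
\]
This is the required bound.
\end{proof}

By uniqueness and interior estimates, $\cG_\beta$ commutes with dilations in the natural way. For the same reason, it takes weak-$*$ convergent sequences with $|f|\lesssim|x|^{\beta-2}$ to sequences which converge locally uniformly on $C_*$.

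The next lemma is needed only for Theorem~\ref{main2}.

\begin{lemma}\label{le:psi}
Assume (\ref{Lp}). There are $p\in(1-\gamma_0,\frac n2)$ and a positive function $\psi$ on $C_*$, homogeneous of degree $0$, such that
\[
\psi=O_*(\psi),\qquad\varphi_0+|x|/\rho\lesssim\psi,\qquad\psi/\rho\in L^p(\Lambda).
\]
Moreover, if $\beta\le0$ is as in Lemma~\ref{le:G} and $f=O_*(|x|^\beta\psi\rho^{-2})$, then $\cG_\beta f=O_*(|x|^\beta\psi)$.
\end{lemma}

\begin{proof}
Let $\varphi_*\in\mathcal H$ be the positive first eigenfunction of $-(\Delta_\Lambda+|A|^2+\frac\kappa2\rho^{-2})$, and let $\psi=\varphi_0^{1-s}\varphi_*^s$. Harnack's inequality and Schauder estimates give $\psi=O_*(\psi)$. Since $\varphi_*/\rho\in L^2$, H\"older's inequality gives the integrability of $\psi/\rho$ for $s>0$ small. We may take $p<\frac n2$ because $1-\gamma_0<\frac n2$.

By concavity of the geometric mean, $(\Delta_\Lambda+|A|^2)\psi\le(c-\frac{s\kappa}2\rho^{-2})\psi$. Hence, for each $\beta$, there is $\eta>0$ such that
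\[
-J(|x|^\beta\psi)\gtrsim|x|^\beta\psi\rho^{-2}\qquad\text{in }\{\rho<\eta|x|\}.
\]
On $\{\rho\ge\eta|x|\}$, interior estimates give $|\cG_\beta f|\lesssim|x|^\beta$. The comparison principle, applied to $(\pm\cG_\beta f-c|x|^\beta\psi)_+$ with $c$ large, gives $|\cG_\beta f|\lesssim|x|^\beta\psi$ everywhere. Schauder estimates then bound the derivatives.

The same comparison gives $\varphi_0\lesssim\psi$ and $|A|\lesssim\psi/|x|$. By (\ref{Alow}), the latter implies $|x|/\rho\lesssim\psi$.
\end{proof}

\section{Sets with prescribed mean curvature near the cone}\label{se:pmc}

Fix $\beta\in(\frac{2-n}2,0)$ and write $\nu=\nu(\beta)$. Fix also $\kappa'\in(0,\kappa/4]$ and $K\ge0$ such that
\[
\text{either}\quad\text{(I)}\ \ K>\nu^2,\qquad\text{or}\quad\text{(II)}\ \ K=0\ \text{ and }\ (1-\kappa'/\kappa)\,\nu(\gamma_0)^2>\nu^2 .
\]
Let $T$ be a large parameter and $\jp x:=(T^2+|x|^2)^{1/2}$. Unless otherwise stated, constants do not depend on $T$.

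Let $S>0$ be a function, possibly depending on $T$, which is smooth away from the singular set and tends to infinity on it. We assume that
\begin{equation}\label{S}
S=O_*(S)\ \text{ in }\{d\le\theta\rho\},\qquad\int_{B_r}\frac{S^2}\rho\,dx\lesssim r^{2\nu}\ \text{ for }r\ge T .
\end{equation}
For a large constant $c_1$, put
\[
\sigma:=\frac{c_1}\rho\,\frac S{1+S},\qquad\mu:=\sigma+\Big(\frac{\kappa'}{\rho^2}-\frac K{\jp x^2}\Big)\dist(x,E).
\]
We study sets $F\supset E$ which locally minimize $P(F)-\int_F\mu$. Since $|\mu|\lesssim1/\rho$, the density estimates, the compactness theorem and the regularity theorem for almost minimizers \cite[Part III]{Mag} apply at the scale $\rho$ with uniform constants. At regular points, $\partial F$ is $C^2$ and has mean curvature $\mu$. We measure the size of $F\setminus E$ by
\[
m(U):=\int_{U\cap F\setminus E}\frac d{\rho^2}\,dx,\qquad e_i:=\sup_{B_i\cap F\setminus E}d .
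\]

\begin{lemma}\label{le:loc}
If $c_1$ is large, there are constants $0<\theta_1\ll\theta_2\ll\theta$ such that the following hold in the region where $F$ is minimizing.
\begin{itemize}
\item[(i)] If $S\ge1$ on $B_{\theta\rho(x)}(x)$, this ball is contained in $F$.
\item[(ii)] If $x\in\partial F$ and $d(x)\le\theta_1\rho(x)$, then in $B_{\theta_2\rho(x)}(x)$ the set $\partial F$ is the graph of a function $h$ with
\[
h\approx d(x),\qquad h=O_*(d(x)),\qquad\sigma\rho^2\lesssim h .
\]
\item[(iii)] $e_i^2\rho_i^{n-2}\lesssim m(4B_i)$.
\end{itemize}
\end{lemma}

\begin{proof}
For a ball $B$ of radius $r$ we have $P(F\cup B)-P(F)\le\frac{n+1}r|B\setminus F|$. In the situation of (i), $\mu>\frac{n+1}r$ on the ball, and (i) follows.

Consider points $x\in\partial F$ with $d(x)\le\rho(x)/k^2$, and rescale about $x$ at the scale $\rho(x)/k$. As $k\to\infty$, $E$ converges to a half space. The set $F$ converges to an entire perimeter minimizer which contains this half space and touches its boundary, and hence coincides with it. By the regularity theorem, for some fixed large $k$, $\partial F$ is at this scale the graph of a function $h\ge0$ which is small in $C^{1,\alpha}$.

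Since $H(0)=0$, the equation $H(h)=\mu$ can be written as
\[
-a^{ij}\nabla^2_{ij}h+b\cdot\nabla h+c\,h=\sigma,
\]
which is uniformly elliptic with $|b|\lesssim\rho^{-1}$ and $|c|\lesssim\rho^{-2}$. Comparison with a paraboloid gives $\sigma\rho^2\lesssim h$. Harnack's inequality and Schauder estimates then give (ii).

If $F\cap2B_i$ contains a point outside $E$ with $d\ge\theta_1\rho/2$, the density estimate gives $m(4B_i)\gtrsim\rho_i^n$, and (iii) holds. Otherwise (iii) follows from (ii).
\end{proof}

\begin{proposition}\label{pr:F}
For all large $T$, there is a set $F\supset E$ which locally minimizes $P(F)-\int_F\mu$ in $\R^{n+1}$ and satisfies
\begin{equation}\label{mF}
m(B_r)\lesssim r^{2\nu}\qquad\text{for }r\ge T .
\end{equation}
In particular,
\begin{equation}\label{dF}
d^2\rho^{n-2}\lesssim\jp x^{\,n-2+2\beta}\qquad\text{on }\overline F\setminus E .
\end{equation}
\end{proposition}

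\begin{proof}
Given $R\ge T$, let $F$ minimize the functional among the sets which agree with $E$ outside $B_R$. Since $P(F\cup E)\le P(F)$ and $\mu>0$ in $E$, we have $F\supset E$. It is enough to prove (\ref{mF}) uniformly in $R$, for we can then let $R\to\infty$. The bound (\ref{dF}) follows from (\ref{mF}) and Lemma~\ref{le:loc}(iii).

\emph{Step 1: a global bound.} We claim that, for $s\ge T$ and $Y\subset B_s\cap F\setminus E$,
\begin{equation}\label{src}
\int_Y\mu\le\frac\kappa2\,m(B_s)+c\,s^{2\nu}.
\end{equation}
It suffices to bound the integral of $\sigma$ over $B_s\cap\{\kappa d\le4\sigma\rho^2\}$. Where $d\ge\theta\rho/2$, we have $\sigma\lesssim\sigma^2\rho$ on this set. Where $d<\theta\rho/2$, we integrate along normal segments, on which $\sigma$ is comparable to a constant. In both cases we get the bound $c\int_{B_{2s}}\sigma^2\rho$, and (\ref{src}) follows from (\ref{S}).

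Minimality gives $X(F)\le\int_{F\setminus E}\mu$. By (\ref{H}) and (\ref{src}),
\begin{equation}\label{crude}
m(\R^{n+1})\lesssim R^{2\nu}.
\end{equation}

\emph{Step 2: non-concentration.} We claim that, for $T\le r\le R/8$,
\begin{equation}\label{nc}
m(B_r)\lesssim\int_{B_{4r}}\frac\rho r\,dm+r^{2\nu}.
\end{equation}
For each $i$ there is a set $V_i\supset E\cup(F\cap B_i)$ with $V_i\setminus E\subset4B_i$ and $X(V_i)\lesssim e_i^2\rho_i^{n-2}$. If $e_i/\rho_i$ is small, take the set bounded by the graph of $e_i$ times a cutoff function, and use $H(0)=0$. Otherwise take $E\cup B_i$.

Let $s\in(r,2r)$, and let $V$ be the union of the $V_i$ over those $i$ for which $B_i$ meets $\partial B_s$. The functional $X$ is submodular, nonnegative and lower semicontinuous. Hence $X(V)$ is at most the sum of the corresponding $X(V_i)$.

Put $Y=(F\setminus V)\cap B_s$. The set $F\setminus V$ does not meet a neighborhood of $\partial B_s$ minus the singular set, and the singular set is $\mathcal H^n$-negligible. Submodularity in $B_s$ therefore gives
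\[
X(F\setminus Y)+X(V\cup Y)\le X(F)+X(V).
\]
By minimality, $X(F)-X(F\setminus Y)\le\int_Y\mu$. By (\ref{H}), $X(V\cup Y)\ge\kappa\,m(B_s)$. With (\ref{src}) and Lemma~\ref{le:loc}(iii), we obtain
\[
m(B_r)\lesssim\sum_{B_i\cap\partial B_s\ne\emptyset}m(4B_i)+r^{2\nu}.
\]
Averaging over $s$ gives (\ref{nc}).

\emph{Step 3: blow-up.} Suppose that the uniform bound fails. Then for each $k$ we can find $T_k$ with $kT_k^{2\beta-2}\to0$, a radius $R_k$, and a largest $r_k\ge T_k$ such that $m(B_{r_k})=kr_k^{2\nu}$. We have $m(B_r)\le kr^{2\nu}$ for $r\ge r_k$, and $R_k/r_k\to\infty$ by (\ref{crude}).

Since $kr_k^{2\nu}=o(r_k^n)$, Lemma~\ref{le:loc} applies. Away from the singular set, $r_k^{-1}\partial F$ is the graph of a function $h_k\ge0$, and the functions $k^{-1/2}r_k^{1-\beta}h_k$ converge smoothly on compact subsets of $C_*$, along a subsequence, to some $h\in\cX_\beta$. By (\ref{S}), $S(r_k\,\cdot)\lesssim r_k^{\beta-1}$ near such compact sets, so the term $\sigma$ disappears in the limit. Thus
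\[
Jh=\Big(\frac K{t^2+|x|^2}-\frac{\kappa'}{\rho^2}\Big)h,\qquad t:=\lim\frac{T_k}{r_k}\in[0,1].
\]
Lemma~\ref{le:liou} gives $h=0$. Its hypothesis follows from (\ref{Q}) in case (I), and from (\ref{Q}) and (\ref{Q0}) in case (II).

Consequently, for each $\eta>0$, the region $\{\rho\ge\eta r_k\}$ contributes $o(kr_k^{2\nu})$ to the integral in (\ref{nc}) with $r=r_k$. The rest contributes at most $c\eta kr_k^{2\nu}$. For $\eta$ small, this contradicts $m(B_{r_k})=kr_k^{2\nu}$.
\end{proof}

\section{Construction of sub- and supersolutions}\label{se:bar}

\subsection{The formal expansion}
Let $\Sigma$ be an oriented hypersurface with $A_\Sigma=O_*(1/\rho)$, in a region where $\rho\gtrsim1$. Let $t$ be the signed distance to $\Sigma$, positive on the inner side, and let $q$ be the nearest point of $\Sigma$. We give weight one to $A_\Sigma$ and to each covariant derivative. The following expansion is standard.

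\begin{lemma}\label{le:exp}
For each integer $N\ge3$, there are an integer $k$ and universal expressions
\[
\mathcal P=\sum_{j=3}^N\mathcal P_j(q),\qquad V_\Sigma=\sum_{j=2}^NV_j(q,t)
\]
such that, for $|t|\le c\rho$,
\[
\cS(g+V_\Sigma)=-\cR_\Sigma\,(g'+\partial_tV_\Sigma)+O\big(\rho^{-N}(1+|t|)^kg'\big),\qquad\cR_\Sigma:=H_\Sigma-\mathcal P .
\]
Here $\mathcal P_j$ is a polynomial of weight $j$ in $A_\Sigma$ and its derivatives. The function $V_j$ is a finite sum of such polynomials multiplied by functions of $t$. These functions vanish at $0$ and, together with their derivatives, are $O((1+|t|)^kg')$.
\end{lemma}

\begin{proof}
In Fermi coordinates,
\[
\Delta=\partial_t^2-\Big(H_\Sigma+\sum_{j\ge1}t^j\operatorname{tr}A_\Sigma^{j+1}\Big)\partial_t+\Delta_t ,
\]
where $\Delta_t$ is the Laplacian of the parallel hypersurface. Replace $H_\Sigma$ by $\mathcal P$, expand in $t$, and collect the terms of equal weight in $\cS(g+V_\Sigma)$. At weight $j$ we find
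\[
\partial_t^2V_j+(1-3g^2)V_j=w_j,
\]
where $w_j-\mathcal P_jg'$ is determined by the lower weights. Choose $\mathcal P_j$ so that $\int w_jg'\,dt=0$, and set
\[
V_j=g'(t)\int_0^tg'(s)^{-2}\int_{-\infty}^sw_jg' .
\]
Since $w_2=t|A_\Sigma|^2g'$ is odd, no term $\mathcal P_2$ is needed. Restoring $H_\Sigma$ gives the formula.
\end{proof}

We write $\cR(h)$ for the value of $\cR_\Sigma$ on the graph of $h$, regarded as a function on $C_*$.

\subsection{The barriers}
Fix $\varepsilon\in(0,\frac12]$ and apply Lemma~\ref{le:exp} with $N>n/\varepsilon$. Let $\zeta=O_*(\rho^{1-\varepsilon})$ be a function on $C_*$, supported where $\rho\gtrsim1$, which is small in the scale invariant $C^2$ norm. Its graph $\Sigma_0$ bounds a perturbation $E_0$ of $E$. Let $(q_0,t_0)$ be the Fermi coordinates about $\Sigma_0$, and set
\[
U_0:=g(t_0)+\chi(t_0/\rho^{1/(k+1)})\,\big(1-\chi(\rho/c)\big)\,V_{\Sigma_0}(q_0,t_0).
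\]
For $c$ large, $U_0$ is Lipschitz and $g(t_0-1)\le U_0\le g(t_0+1)$.

Let $F\supset E$ be a local minimizer as in Lemma~\ref{le:loc}. Fix $\theta_3\le\theta_1/2$ so small that Lemma~\ref{le:loc}(ii) forces $S\le1$ on $\partial F\cap\{d\le\theta_3\rho\}$. We assume that, uniformly as $T\to\infty$,
\begin{equation}\label{B}
\begin{aligned}
&\rho\gtrsim\jp x^\varepsilon&&\text{on }\partial F,\\
&\rho=o(\jp x)\ \text{ and }\ \mu\gtrsim1/\rho&&\text{on }\partial F\cap\{d\ge\theta_3\rho/4\}.
\end{aligned}
\end{equation}

On $\partial F$, define $\vartheta:=1-\chi(2d/\theta_3\rho)$. Where $\vartheta<1$, the set $\partial F$ is the graph of a function $h$, and we replace it by the graph of $h+(1-\vartheta)\zeta$. This produces a hypersurface $\Sigma$ bounding a set $F'\supset E_0$, and we transfer $\vartheta$ to $\Sigma$. The \emph{thin part} of $\Sigma$ is the part which comes from $\partial F\cap\{d<\theta_3\rho/3\}$.

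Let $D$ be the signed distance to $\Sigma$, positive in $F'$, let $q$ be a nearest point of $\Sigma$, and put
\[
\tau:=\jp x^{\beta-2},\qquad\ell:=2n\log\jp x,\qquad t:=D-3\ell\,\vartheta(q).
\]
For $|D|<6\ell$, we define
\[
\overline u:=\tau+\chi(t/\ell)\big[g(t)+(1-\vartheta(q))V_\Sigma(q,t)\big]+(1-\chi(t/\ell))\sgn t .
\]
For $|D|\ge5\ell$, we set $\overline u:=\tau+\sgn D$.

By (\ref{B}), every power of $\ell$ is $o(\rho)$ near $\Sigma$. If a nearest point $q$ comes from a point of $\partial F$ with $d<\theta_1\rho$, then $\Sigma$ is smooth at the scale $\rho$ near $q$, and $q$ is unique. Otherwise $\vartheta(q)=1$ for all nearest points of all nearby $x$. Hence $\overline u$ is well defined and Lipschitz.

\begin{proposition}\label{pr:bar}
For $T$ large, $\overline u>U_0$. Moreover $\cS(\overline u)\le-\tau/2$ in the sense of distributions, except possibly where $|t|\le2\ell$ and $q$ lies in the thin part. There we have
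\begin{equation}\label{thin}
\begin{gathered}
\cS(\overline u)\le-\frac\tau2+\big(c_2\tau-(1+o(1))\,\cR_\Sigma(q)\big)g'(t),\\
\cR_\Sigma=\cR(\zeta)+\mu+o(h\rho^{-2}),
\end{gathered}
\end{equation}
where $c_2$ is a universal constant.
\end{proposition}

\begin{proof}
The remainder in Lemma~\ref{le:exp} is $o(\tau)$, and so are the errors caused by $\chi(t/\ell)$, because $\tau\ge\jp x^{-n}$. We have $\Delta\tau=o(\tau)$ and $1-3g^2\le-2+cg'$. Thus adding $\tau$ changes $\cS$ by at most $-\tau+c_2\tau g'$. This proves the inequality in (\ref{thin}), and the claim where $|t|\ge2\ell$. The formula for $\cR_\Sigma$ holds because
\[
H(\zeta+h)-H(\zeta)-H(h)=O(\rho^{-\varepsilon}h\rho^{-2}),
\]
while $\mathcal P$ changes by $O(h\rho^{-4})$ between the graphs of $\zeta$ and $\zeta+h$.

Now let $q$ come from a point with $d\ge\theta_3\rho/4$. Then $H_\Sigma\gtrsim1/\rho$ at the regular points near $q$. We claim that $\Delta D\le-c/\rho$ where $|t|\le2\ell$. This is clear where $\Sigma$ is smooth at the scale $\rho$.

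Elsewhere $\vartheta=1$, so that $D\ge\ell>0$. A nearest point $q$ is then touched by a ball, and is therefore regular. If $\phi$ touches $D$ from below at $x$, the set $\{\phi(\cdot+x-q)>\phi(x)\}$ touches $F'$ from inside at $q$. Also, the second derivative of $\phi$ in the direction $x-q$ is nonpositive. Hence $\Delta\phi(x)\le-H_\Sigma(q)$. The claim holds in the viscosity sense, and so in the sense of distributions.

The function $\vartheta(q)$ is constant along the normals of $\Sigma$, and $|\nabla\ell|\lesssim\jp x^{-1}=o(1/\rho)$ by (\ref{B}). Therefore
\[
|\nabla t|^2=1+o(1/\rho),\qquad\Delta t\le-c/\rho+O(\ell\rho^{-2}).
\]
The terms involving $V_\Sigma$ are $O(\rho^{-2}\ell^cg')$, and $\tau=o(1/\rho)$. The profile is nondecreasing in $t$, so the chain rule gives $\cS(\overline u)\le-\tau/2$.

It remains to prove that $\overline u>U_0$. Since $F'\supset E_0$, we have $D\ge t_0$, which settles the case $|D|\ge5\ell$. Let $|D|<5\ell$. If $\vartheta(q)>0$, then $q$ is at distance at least $c\rho$ from $E_0$, so $t\ge t_0+2$. If $\vartheta(q)=0$, then $t-t_0\approx h$.

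When $t\ge t_0+2$ or $|t|\ge\ell$, the conclusion follows from $\overline u\ge g(t-1)+\tau-o(\tau)$ and $U_0\le g(t_0+1)$, together with $t\ge t_0$. In the remaining case $h\lesssim1$, and $g(t)-g(t_0)\gtrsim hg'(t)$. This dominates
\[
V_\Sigma(q,t)-V_{\Sigma_0}(q_0,t_0)=O(h\rho^{-2}\ell^cg'(t)).\qedhere
\]
\end{proof}

We can apply the same construction to the complement of $E$ and to $-\zeta$, and change the sign of the result. This gives a function $\underline u<U_0$ which satisfies the reverse inequalities. We denote by $F'_-\subset E_0\subset F'_+$ the two sets so obtained.

\subsection{Solutions which lie between the barriers}
In this subsection $T$ is fixed and constants may depend on it. Let $h_i$ be the supremum of $d$ over $2B_i\cap((F_+'\setminus E)\cup(E\setminus F'_-))$.

\begin{lemma}\label{le:as}
Assume that, for some $\beta_1\in[\beta,0)$,
\[
\sum_{B_i\cap B_R\ne\emptyset}h_i^2\rho_i^{n-2}\lesssim R^{2\nu(\beta_1)}\qquad\text{for }R\ge1 .
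\]
Then any solution $u$ of (\ref{ac}) with $\underline u\le u\le\overline u$ is asymptotic to $C$ at rate $\beta_1$.
\end{lemma}

\begin{proof}
Since $V_\Sigma(q,0)=0$, we have $\overline u\le\tau+\frac12g(D)$ outside $F'_+$. So the zero set of $u$ lies within distance $c\tau$ of $F'_+$, and similarly of the complement of $F'_-$. This gives (\ref{rate}). The barriers also give the pointwise limit of $u(R\,\cdot)$.

Outside $E$ we have $1+u\lesssim\tau+e^{-\dist(x,F_+')}$, and there is a similar bound for $1-u$ in $E$. Hence
\[
\int_{B_i}(1-|u|)\lesssim(1+h_i)\rho_i^n+\int_{B_i}\tau .
\]
We sum over the balls which meet $B_R$ and satisfy $\rho_i<\eta R$. By (\ref{CN}), $\sum\rho_i^n\lesssim\eta R^n$. By the Cauchy--Schwarz inequality, $\sum h_i\rho_i^n\lesssim R^{n+\beta_1}$. Modica's inequality $|\nabla u|^2\le\frac12(1-u^2)^2$, valid for all bounded entire solutions \cite{Mod}, now shows that these balls carry energy at most $(c\eta+o(1))R^n$.

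In $B_R\cap\{\rho\ge\eta R\}$, we have $|u-g(z)|\le o(1)g'(z)+c\tau$, and the same bound for the gradient by interior estimates. Letting $R\to\infty$ and then $\eta\to0$ gives the limit of the energy.
\end{proof}

\section{From the Allen-Cahn equation to the Jacobi equation}\label{se:lin}

We use the following fact \cite[Lemma 8.2]{PW}, which goes back to \cite{PR}: every bounded solution of $\Delta w+(1-3g(z)^2)w=0$ in $\R^n\times\R$ is a constant multiple of $g'(z)$.

\begin{proposition}\label{pr:lin}
Let $\beta\in(-1,0)$. For a sequence $R\to\infty$, put $\delta=R^\beta$ and $Z=\log^2R$. Let $u=u_R$ and $f:=\cS(u)$ satisfy
\[
|f|\lesssim\delta R^{-2},\qquad|u-g(z)|\lesssim\delta g'(z)+\delta R^{-2}
\]
for $|z|\le2Z$, locally uniformly for $y/R\in C_*$. Then, along a subsequence,
\[
\delta^{-1}\big(u(Ry,z)-g(z)\big)\longrightarrow h_\infty(y)\,g'(z)
\]
locally uniformly on $C_*\times\R$. Moreover, $Jh_\infty$ is the weak limit of
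\[
\frac{R^2}{c_*\delta}\int_{-Z}^Zf(Ry,z)\,g'(z)\,dz .
\]
\end{proposition}

\begin{proof}
We work over $RO$, where $O\Subset C_*$ is open. Define $h(y)$ by $g(h(y))=u(y,0)$, and put
\[
\phi:=u-g(z+h(y)),\qquad\omega(y):=\sup_{|z|\le Z}\big(|\nabla_yu|+|\phi|+|\partial_z\phi|\big).
\]
Interior estimates give $\omega\lesssim\delta$. They also show that the quantity inside the supremum is $O(\delta R^{-2})$ for $|z|\ge Z/2$.

\emph{Step 1: an averaged equation.} Let $s(u)=(1-u^2)/\sqrt2$, so that $s(g)=g'$. Let $G$ be a primitive of $s$, and define
\[
M(y):=\int_{-Z}^Z\big(G(u)-G(g(z))\big)\,dz=O(\delta).
\]
A direct computation gives
\[
s(u)f=\Delta G(u)-s'(u)\,|\nabla u-s(u)\nabla z|^2-\partial_z\big(s(u)^2\big),
\]
and we have $|\nabla u-s(u)\nabla z|\lesssim\omega$. We integrate this identity in $z$, using $\Delta=\partial_z^2+(\Delta z)\partial_z+\Delta_z$. Here
\[
\Delta z=-z|A|^2+O(z^2R^{-3}),\qquad\Delta_z=\Delta_C+\dv\big(O(|z|R^{-1})\nabla\big)+O(|z|R^{-2})\nabla .
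\]
The boundary terms are $O(\delta^2R^{-4})$. An integration by parts turns $-|A|^2\int z\,\partial_zG(u)\,dz$ into $|A|^2M$. We obtain
\begin{equation}\label{JM}
JM=\int_{-Z}^Zs(u)f\,dz+\dv O(\omega R^{-1})+O\big(Z\omega^2+\omega R^{-2}+R^{-3}\big).
\end{equation}

\emph{Step 2: $\omega\lesssim\delta/R$ locally.} Suppose not. We choose a point $y_0$ which almost maximizes $\omega(y)\dist(y,\partial(RO))$, and write $\omega_0=\omega(y_0)$. Then $\omega_0\gg\delta/R$, and $\omega\le3\omega_0$ on the ball of radius $r=L\delta/\omega_0$ about $y_0$. Here we may let $L\to\infty$ so slowly that $r=o(R)$ and $L\delta Z\to0$. Note that $r\to\infty$.

The functions $w=\omega_0^{-1}(u-g(z+h(y_0)))$ satisfy
\[
|w|\lesssim1+|y-y_0|,\qquad|\nabla_yw|\le3,\qquad\Delta w+(1-3g^2+o(1))w=o(1),
\]
because $R^{-2}=o(\omega_0)$. Along a subsequence, they converge in $C^1_{\rm loc}$ to an entire solution of the linearized equation. We apply the fact recalled above to the $y$-derivatives of the limit, and use that the limit vanishes at the origin. It follows that the limit is $(a\cdot y)g'(z)$ for some $a\in\R^n$.

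Limits of translates of $w$ with $|z|\to\infty$ and $|z|\le Z/2$ solve $\Delta w=2w$ and grow at most linearly, so they vanish. The definition of $\omega_0$ therefore forces $a\ne0$. By dominated convergence, $\omega_0^{-1}\nabla M\to c_*a$ on the unit ball about $y_0$.

On the ball of radius $r$, write $M=M_1+M_2$, where $\Delta M_2$ is the divergence term in (\ref{JM}) and $M_2=0$ on the boundary. Then $|M_2|\lesssim r\omega_0/R=o(\omega_0)$. On the unit ball,
\[
|\nabla M_1|\lesssim\frac\delta r+r\big(\delta R^{-2}+Z\omega_0^2\big)=o(\omega_0).
\]
So the oscillation of $M$ on the unit ball is $o(\omega_0)$, which contradicts $a\ne0$.

\emph{Step 3: the limit.} By Step 2, the functions $\delta^{-1}h(R\,\cdot)$ are locally equi-Lipschitz, $\phi=o(\delta)$, and $M=c_*h+o(\delta)$. We divide (\ref{JM}) by $\delta R^{-2}$ and rescale. All error terms tend weakly to $0$, since $-1<\beta<0$.
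\end{proof}

\section{The nonlinear scheme}\label{se:nl}

We now prove Theorem~\ref{main3}. Decreasing $\beta\in(-1,0)$ slightly, we may assume that it differs from all the $\gamma_j$. We write $\cG=\cG_\beta$, $\nu=\nu(\beta)$ and $\delta=\jp y^\beta$.

The barriers will satisfy the required inequalities only near the singular set. On the rest of the cone we add a forcing term to the equation, and we then show that it vanishes at a suitable fixed point.

\subsection{A modified equation}
We use case (I) of Section~\ref{se:pmc} with
\[
S=\jp x^{1+\beta}\rho^{-2},\qquad\varepsilon=\tfrac{1+\beta}2,\qquad\zeta=0 .
\]
Condition (\ref{S}) follows from (\ref{CN}). Condition (\ref{B}) follows from Lemma~\ref{le:loc}(i) and (\ref{dF}). We obtain functions $\underline u<\overline u$.

On the thin part we have $\sigma\gtrsim\jp x^{1+\beta}\rho^{-3}$, so that $\cR(0)=O(\rho^{-3})=o(\sigma)$. If $\rho\le\eta\jp x$ and $\eta$ is small, we also have $\mu\ge\sigma+\frac{\kappa'}2h\rho^{-2}$ and $\sigma\ge4c_2\tau$. By (\ref{thin}), $\cS(\overline u)\le0$ at the corresponding points.

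We fix such an $\eta$ with two further properties. The first is $\kappa\eta^{-2}>\nu^2$. The second is that the elements of $\mathcal N$ are determined by their restrictions to the compact set $\{y\in C:\rho\ge\eta(1+|y|^2)^{1/2},\ |y|\le1/\eta\}$. Let $\Pi$ be a continuous linear map from the continuous functions on this set to $\mathcal N$, which is the identity on $\mathcal N$. Let $\Pi_T$ be its conjugate by the dilation of ratio $T$.

In any region $\rho\gtrsim\jp x$, Lemma~\ref{le:loc} and (\ref{dF}) show that $\partial F$ is a graph with $h\approx\delta$. Hence, in such a region,
\begin{equation}\label{near}
|\overline u-g(z)|\lesssim\delta g'(z)+\tau,\qquad\cS(\overline u)\le c\tau g'(z)-\tau/2 .
\end{equation}
Choose $L$ so that the last expression is negative when $|z|\ge L$ and $\rho\ge\eta\jp x/2$, and set
\[
\Omega:=\{(y,z):\ \rho(y)\ge\eta\jp y/4,\ |z|\le2L\}.
\]
There is $c_0>0$ such that $\overline u-g(z)\ge2c_0\delta$ on $\Omega$. The corresponding statements hold for $\underline u$.

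For $v\in C(\Omega)$ with $|v|\le c_0\delta$, we define the following function, which is supported in $\Omega$:
\[
f(u,v):=b(y)\,\chi(z/L)\,(u-g(z)-v),\qquad b:=\frac M{\jp y^2}\Big(1-\chi\Big(\frac{4\rho(y)}{\eta\jp y}\Big)\Big).
\]
We fix the constant $M$ so large that, for all large $T$ and all such $v$,
\begin{equation}\label{subsup}
\cS(\overline u)\le f(\overline u,v),\qquad\cS(\underline u)\ge f(\underline u,v)\qquad\text{in }\R^{n+1}.
\end{equation}
We also require $c_3M>\nu^2$, where $c_3:=c_*^{-1}\int\chi(z/L)(g')^2dz$.

\subsection{The fixed point}
Given $v$ as above and a continuous function $u$ with $\underline u\le u\le\overline u$, define on $C_*$
\[
\hat f:=\frac1{c_*}\int f(u,v)\,g'\,dz,\qquad\xi:=\cG\hat f+\Pi_T\big(\sqrt2\,u|_C-\cG\hat f\big).
\]
Note that $|\hat f|\lesssim\jp y^{\beta-2}$. Put
\[
u^*:=(12-\Delta)^{-1}\big(13u-u^3-f(u,v)\big).
\]
Let $v^*$ be the truncation of $u-g(z)-\xi(y)g'(z)$ to the interval $[-c_0\delta,c_0\delta]$.

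For $T$ large, $13u-u^3-f(u,v)$ is an increasing function of $u\in[-\frac32,\frac32]$. By (\ref{subsup}), we get $\underline u\le u^*\le\overline u$. Moreover $u^*$ has a universal Lipschitz bound, which we impose on $u$ as well.

The map $(u,v)\mapsto(u^*,v^*)$ sends a nonempty closed convex set to itself. For the topology of locally uniform convergence it is continuous, and its image is relatively compact. By the Schauder--Tychonoff theorem it has a fixed point, at which
\[
\cS(u)=f(u,v).
\]

\begin{lemma}
At any fixed point, $\sup_\Omega\delta^{-1}|u-g(z)-\xi g'(z)|\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Consider a sequence $T\to\infty$ and a sequence of points $(y,z)\in\Omega$. After passing to a subsequence, either $\jp y/T\to\infty$ and we put $R=\jp y$, or this ratio is bounded and we put $R=T$. In both cases $y/R$ stays in a compact subset of $C_*$.

By (\ref{near}), Proposition~\ref{pr:lin} applies. We obtain a limit $h_\infty$, which is also the limit of $\sqrt2R^{-\beta}u(R\,\cdot)$ on $C_*$. It satisfies $Jh_\infty=f_\infty$, where $f_\infty$ is the weak limit of $R^{2-\beta}\hat f(R\,\cdot)$. It suffices to show that $R^{-\beta}\xi(R\,\cdot)\to h_\infty$ locally uniformly.

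On each compact set at the scale $R$, and for $T$ large, $|u|_C|$ is at most a universal constant times the sum of $\tau$ and the heights of $\partial F'_\pm$. So (\ref{mF}) gives
\[
\int_{C\cap B_r}h_\infty^2\rho^{-2}\lesssim r^{2\nu}\qquad\text{for }r>\lim T/R .
\]

If $R=T$, then $h_\infty-\cG f_\infty\in\mathcal N$ by Lemma~\ref{le:G}. The limit of the rescaled $\xi$ is then $\cG f_\infty+\Pi(h_\infty-\cG f_\infty)=h_\infty$.

If $R/T\to\infty$, then $h_\infty\in\cX^0_\beta$, and so $h_\infty=\cG f_\infty$. The term involving $\Pi_T$ is $O(T^\beta(R/T)^\gamma)$ for some $\gamma<\beta$. This is $o(R^\beta)$, and the conclusion follows again.
\end{proof}

\subsection{The existence of a solution}
For $T$ large, the lemma shows that the truncation is inactive. Thus $u-g(z)-v=\xi g'$ on $\Omega$, and
\[
J\xi=\hat f=c_3\,b\,\xi,\qquad\xi\in\cX_\beta .
\]
By the choice of $\eta$ and $M$, we have $\kappa\rho^{-2}+c_3b\ge K'\jp y^{-2}$ for some $K'>\nu^2$. After a dilation, Lemma~\ref{le:liou} applies to $|\xi|$ and gives $\xi=0$.

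Hence $f(u,v)=0$, and $u$ solves (\ref{ac}). By (\ref{mF}) and Lemma~\ref{le:loc}(iii), Lemma~\ref{le:as} applies with $\beta_1=\beta$. This proves Theorem~\ref{main3}. \qed

\section{The construction of global minimizers}\label{se:min}

We now prove Theorem~\ref{main2}, and denote the desired rate by $\beta_*\in(-1,0)$. Let $p$ and $\psi$ be given by Lemma~\ref{le:psi}. We first decrease $p$ toward $1-\gamma_0$, and then choose $\beta\in(\frac{2-n}2,\gamma_0)$ close to $\gamma_0$. In this way we arrange that
\[
\varepsilon:=1-\frac{1-\beta}p\qquad\text{satisfies}\qquad\gamma_0-\beta<\varepsilon<\min\big(\tfrac12,1+\beta_*\big).
\]
On $C_*$ we set
\[
\Xi:=|x|\,\psi/\rho\gtrsim(|x|/\rho)^2,\qquad\varpi:=|x|^{2\varepsilon-2}\,\Xi .
\]
Where $\varpi$ is small, we have
\begin{equation}\label{good}
|x|\ge1,\qquad|x|^{\varepsilon-1}\psi=\varpi|x|^{-\varepsilon}\rho,\qquad\rho^{-2}\lesssim\varpi|x|^{-2\varepsilon}.
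\end{equation}

\subsection{Correction of the cone}

\begin{lemma}\label{le:zeta}
There is a function $\bar h$ on $C_*$ with the following property. For each $a\in\R$ and all small $\varpi_a>0$, the function
\[
\zeta_a:=\chi(\varpi/\varpi_a)\big(\bar h+a|x|^{\gamma_0}\varphi_0\big)
\]
is $O_*(|x|^{\varepsilon-1}\psi)$, and $\cR(\zeta_a)=O_*(|x|^\beta\psi\rho^{-2})$ on $\{\varpi<\varpi_a\}$.
\end{lemma}

\begin{proof}
Let $N(h):=\cR(h)+Jh$. It is the sum of the nonlinear part of $H(h)$ and of $-\mathcal P$, which has weight at least $3$. Hence $N(0)=O_*(\rho^{-3})$. If $h$ and $h'$ are $O_*(|x|^{\varepsilon-1}\psi)$ and $h-h'=O_*(w)$, then by (\ref{good})
\begin{equation}\label{N}
N(h)-N(h')=O_*(|x|^{-\varepsilon}w\rho^{-2})\qquad\text{where $\varpi$ is small.}
\end{equation}

Choose $\beta_0\in[-1,\varepsilon-1]$ and $\beta_0>\beta_1>\dots>\beta_I=\beta$, all different from the $\gamma_j$, with gaps at most $\varepsilon$. Let $\chi_*=\chi(\varpi/\varpi_*)$, and define
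\[
h_0=0,\qquad f_i=-Jh_i+\chi_*N(h_i),\qquad h_{i+1}=h_i+\cG_{\beta_i}f_i .
\]
Since $\psi\gtrsim|x|/\rho$, we have $f_0=O_*(|x|^{\beta_0}\psi\rho^{-2})$. Also $f_{i+1}=\chi_*(N(h_{i+1})-N(h_i))$. By Lemma~\ref{le:psi}, (\ref{N}) and induction, $f_i=O_*(|x|^{\beta_i}\psi\rho^{-2})$ for all $i\le I$. The constants do not depend on $\varpi_*$, which we fix small enough for these finitely many steps.

Put $\bar h=h_I$, so that $\cR(\bar h)=f_I$ where $\chi_*=1$. By (\ref{N}), adding the Jacobi field $a|x|^{\gamma_0}\varphi_0$ changes $\cR$ by $O_*(|x|^{\gamma_0-\varepsilon}\psi\rho^{-2})$ where $\varpi$ is small. Since $\gamma_0-\varepsilon<\beta$, the lemma follows.
\end{proof}

We fix $a$. By (\ref{good}), the function $\zeta=\zeta_a$ satisfies the assumptions of Section~\ref{se:bar} when $\varpi_a$ is small. It determines the function $U_0$.

\subsection{A continuous family of barriers}
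We use case (II) of Section~\ref{se:pmc}, with $\kappa'$ small and
\[
S:=|x|^{\beta-1}\Big(\chi\Big(\frac z{\theta\rho}\Big)\,\Xi(y)^{p/2}+\Big(\frac{|x|}\rho\Big)^p\Big).
\]
This function is homogeneous of degree $\beta-1$. It satisfies $S\ge(|x|^\varepsilon/\rho)^p$ everywhere, and $S\approx\varpi^{p/2}$ where $d\le\theta\rho$. We have $\Xi\in L^p(\Lambda)$, hence $\rho^{-2p}\in L^1(\Lambda)$, and $2p<n$. So (\ref{S}) follows from (\ref{equiv}).

Let $F$ be the set given by Proposition~\ref{pr:F} for one fixed value of $T$. By Lemma~\ref{le:loc}(i), $F$ contains a neighborhood of the origin, and $\rho\gtrsim1+|x|^\varepsilon$ on $\partial F$.

For $\lambda$ large, the dilated set $\lambda F$ is a local minimizer of the same functional with $S$ replaced by $\lambda^{1-\beta}S$. Lemma~\ref{le:loc} is scale invariant. We apply Section~\ref{se:bar} to $\lambda F$, now with $T=\lambda^2$.

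Let us check (\ref{B}). On $\partial(\lambda F)$ we have $\rho\gtrsim\lambda+\lambda^{1-\varepsilon}|x|^\varepsilon\gtrsim\jp x^\varepsilon$. Where in addition $d\gtrsim\rho$, we have $\mu\gtrsim1/\rho$, and (\ref{dF}) gives
\[
\rho\lesssim\lambda(1+|x|/\lambda)^{2\nu/n}=o(\lambda^2+|x|),
\]
because $2\nu<n$. We obtain functions $\overline u_\lambda>U_0$, which depend continuously on $\lambda$.

On the thin part, $\lambda^{1-\beta}S\le1$. So $\varpi<\varpi_a$ there when $\lambda$ is large, and Lemma~\ref{le:zeta} applies. Since $p\ge2$, we also have
\[
\mu=\sigma+\kappa'h\rho^{-2},\qquad\sigma\gtrsim\lambda^{1-\beta}|x|^\beta\psi\rho^{-2}.
\]
Thus $\cR(\zeta_a)$ and $\tau$ are both $o(\sigma)$ as $\lambda\to\infty$. By Proposition~\ref{pr:bar}, there is $\lambda_0$ such that
\[
\cS(\overline u_\lambda)\le-\tau/2<0\qquad\text{in }\R^{n+1},\ \text{ for all }\lambda\ge\lambda_0 .
\]
In the same way we obtain strict subsolutions $\underline u_\lambda<U_0$.

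\subsection{The sliding argument}
Let $u^R$ minimize $\mathcal E(\cdot\,;B_R)$ with boundary values $U_0$, so that $|u^R|\le1$. For $\lambda$ very large, $\overline u_\lambda>1$ on $\overline B_R$, because $F$ contains a neighborhood of the origin.

Now decrease $\lambda$ to $\lambda_0$. A first contact between $\overline u_\lambda$ and $u^R$ cannot occur on $\partial B_R$, since $\overline u_\lambda>U_0$. It cannot occur inside $B_R$, by the strong maximum principle for weak supersolutions. The same argument applies from below, and so
\[
\underline u_{\lambda_0}<u^R<\overline u_{\lambda_0}\qquad\text{in }B_R .
\]
As $R\to\infty$, a subsequence converges to a global minimizer $u_a$ which lies between these barriers.

We have $\zeta_a\in\cX_{\varepsilon-1}$. Together with (\ref{mF}), this shows that Lemma~\ref{le:as} applies with the rate $\varepsilon-1<\beta_*$.

Finally, consider a region $\{\rho\ge\eta|x|\}$ with $|x|$ large. There, by (\ref{dF}) and the barriers, the zero set of $u_a$ lies within $O(|x|^\beta)$ of the graph of $\bar h+a|x|^{\gamma_0}\varphi_0$. Since $\beta<\gamma_0$, the $u_a$ are pairwise distinct. This proves Theorem~\ref{main2}. \qed

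\section{The proof of Theorem~\ref{main1}}

Let $\Phi$ be the polynomial which defines $C_k$, let $E=\{\Phi>0\}$, and put $r_i=|x_i|$. We must check (\ref{H}) for all $k$, and (\ref{Lp}) for $k\le5$.

The function $\Phi$ is linear in each $x_i$. Since the octonion norm is multiplicative, $|\nabla_{x_i}\Phi|=\prod_{j\ne i}r_j$ and $|\Phi|\le\prod r_j$.

In the estimates below we order the norms so that $r_1\le r_2\le\dots\le r_k$. Then $|\nabla^2\Phi|\lesssim|\nabla\Phi|/r_2$, and therefore $\rho\gtrsim r_2$. Where exactly two of the $x_i$ vanish, the tangent cone is a cylinder over Simons' cone in $\R^{16}$. This identifies the singular set as $\{r_2=0\}$.

Where $r_1>0$, define
\[
t:=\sum\log r_i,\qquad s:=e^{-t}\Phi,\qquad\Theta:=\sum r_i^{-2},\qquad b:=\Theta^{-2}\sum r_i^{-4}\in[\tfrac1k,1].
\]
We have $\Delta\Phi=0$, $|\nabla\Phi|^2=e^{2t}\Theta$ and $\nabla\Phi\cdot\nabla t=\Phi\,\Theta$. From these identities we get
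\begin{gather*}
|\nabla t|^2=\Theta,\qquad\Delta t=6\Theta,\qquad\nabla t\cdot\nabla\Theta=-2b\,\Theta^2,\\
|\nabla s|^2=(1-s^2)\Theta,\qquad\Delta s=-7s\Theta,\qquad\nabla s\cdot\nabla t=\nabla s\cdot\nabla\Theta=0 .
\end{gather*}
For $\alpha\ge1$, let $Y$ be the unit vector field in the direction of $\nabla(se^{\alpha t})$, and put $Z=1+(\alpha^2-1)s^2$. Then
\begin{equation}\label{divY}
\dv Y=s\,\Theta^{1/2}Z^{-1/2}\Big((6+b)\alpha-7-(\alpha^2-1)\frac{1-s^2}Z\Big).
\end{equation}
The last factor is at least
\[
B:=(6+b)\alpha-6-\alpha^2,
\]
with equality when $s=0$.

\emph{Coercivity.} Take $\alpha=3$, so that $B\ge3$. Moving only the shortest of the $x_i$ shows that $d\le|s|r_1$. Hence $\dv Y$ has the sign of $\Phi$, and
\[
|\dv Y|\gtrsim|s|/r_1\ge d/r_1^2\gtrsim d/\rho^2 .
\]
The field $Y$ is bounded, is smooth outside a set of codimension $8$, and is the inner normal on $C_k$. The divergence theorem gives
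\[
X(F)\ge\int_{F\triangle E}|\dv Y| .
\]
So $C_k$ is minimizing and coercive for every $k$, and Theorem~\ref{main3} applies.

\emph{Integrability.} Let $k\le5$ and $\alpha=1.21$. Then $B\ge6.2\,\alpha-6-\alpha^2>0.03$. For small $\epsilon$, the level set $\{se^{\alpha t}=\epsilon\}$ lies at distance $\epsilon\psi_0+O(\epsilon^2)$ from $C_k$, where $\psi_0:=e^{-\alpha t}\Theta^{-1/2}$. Linearizing (\ref{divY}) gives
\[
J\psi_0=-B\,\Theta\,\psi_0\le-c\,\rho^{-2}\psi_0\qquad\text{on }C_k\cap\{r_1>0\}.
\]
The function $\psi_0$ is homogeneous of degree $\gamma:=1-k\alpha>\frac{2-n}2$. It is bounded below on $\Lambda$ by a positive constant, and it tends to infinity on $\Lambda\cap\{r_1=0\}$, which has zero capacity.

Since $\psi_0$ is a positive supersolution, we get $\mu_0\ge\gamma(\gamma+n-2)$. Hence
\[
1-\gamma_0\le k\alpha\le6.05 .
\]
Moreover, $|x|^{\gamma_0-\gamma}\psi_0$ is a supersolution in $\{\rho<\eta|x|\}$ for $\eta$ small. The comparison principle gives $\varphi_0\lesssim\psi_0$ on $\Lambda$.

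By the coarea formula, the image of the area measure of $C_k$ under the map $(r_1,\dots,r_k)$ is a constant multiple of $\Theta^{1/2}\prod r_i^7\,dr$. Using $\Theta^{-1/2}\le r_1\le r_2\lesssim\rho$, we find
\[
\int_{C_k\cap B_1}\Big(\frac{\psi_0}\rho\Big)^p\lesssim\int_{0<r_1\le\dots\le r_k<1}(r_1r_2)^{-1/2}\prod_ir_i^{7-\alpha p}\,dr .
\]
This is finite when $\alpha p<7.5$, and in particular for $p=6.1>1-\gamma_0$. So (\ref{Lp}) holds, and Theorem~\ref{main2} completes the proof. \qed

\end{document}
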